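\documentclass[11pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\title{A short proof of Falgas-Ravry's theorem on locally sparse multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a,r\geq 2$ be integers. Falgas-Ravry determined asymptotically how large the product of the edge multiplicities of a multigraph can be when no $2r$ vertices span more than $a\binom{2r}{2}+\mathrm{ex}(2r,K_{r+1})-1$ edges. We give a short proof of his theorem which treats all $a$ and $r$ at once. It uses only Tur\'an's theorem and one weighted averaging lemma, and it determines the maximum product on $n$ vertices up to a factor $e^{O(n)}$.

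\smallskip
\noindent\textbf{MSC class:} 05C35; 05C22.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and results}
A \emph{multigraph} $G=(V,w)$ assigns a multiplicity $w(uv)\in\mathbb{Z}_{\geq 0}$ to each pair $uv$ of distinct vertices. We are concerned with the product $P(G):=\prod_{uv}w(uv)$ of these multiplicities under a local bound on their sum.

\begin{definition}
An \emph{$(s,q)$-graph} is a multigraph in which the multiplicities inside any set of $s$ vertices add up to at most $q$. For $n\geq s$, let $\mathrm{ex}_\Pi(n,s,q)$ be the largest value of $P(G)$ among $(s,q)$-graphs on $n$ vertices, and let
\[\mathrm{ex}_\Pi(s,q):=\lim_{n\to\infty}\mathrm{ex}_\Pi(n,s,q)^{1/\binom n2}.\]
\end{definition}

Mubayi and Terry~\cite{MT19,MT20} asked for the value of $\mathrm{ex}_\Pi(s,q)$. Falgas-Ravry~\cite[Theorem~1.6]{FR} found it for the following family of pairs, where $\mathrm{ex}(m,K_{r+1})$ is the usual Tur\'an number.

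\begin{theorem}[Falgas-Ravry]\label{thm:main}
Let $a,r\geq 2$ be integers, and put
\[q:=a\binom{2r}{2}+\mathrm{ex}(2r,K_{r+1})-1,\qquad x_\star:=\log\left(\frac{a+1}{a}\right)\Big/\log\left(\frac{(a+1)^r}{(a-1)^{r-1}a}\right).\]
Then
\[\mathrm{ex}_\Pi(2r,q)=a^{\frac{1-x_\star}{r-1}}(a+1)^{\frac{r-2+x_\star}{r-1}}.\]
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. The proof also gives the more precise estimate
\begin{equation}\label{eq:precise}
\mathrm{ex}_\Pi(n,2r,q)=\left(a^{\frac{1-x_\star}{r-1}}(a+1)^{\frac{r-2+x_\star}{r-1}}\right)^{\binom n2}e^{O(n)}.
\end{equation}

\subsection{Motivation}
The corresponding question for the sum of the multiplicities was studied by Bondy and Tuza~\cite{BT} and by F\"uredi and K\"undgen~\cite{FK}. Products arise when one counts multigraphs. For $q>\binom s2$, Mubayi and Terry~\cite[Theorem~2.2]{MT19} proved that there are $\mathrm{ex}_\Pi(s,q)^{\binom n2+o(n^2)}$ labelled $(s,q-\binom s2)$-graphs on $n$ vertices. Theorem~\ref{thm:main} therefore also solves a counting problem.

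\subsection{Previous work and extremal constructions}
The lower bound in Theorem~\ref{thm:main} comes from a construction of Day, Falgas-Ravry and Treglown~\cite{DFT}, which for $r=2$ goes back to~\cite{MT19}.

\begin{construction}\label{con}
Split $n$ vertices into classes $V_0,V_1,\dots,V_{r-1}$. Give multiplicity $a-1$ to the pairs inside $V_0$, multiplicity $a$ to the pairs inside each other class, and multiplicity $a+1$ to the pairs meeting two classes.
\end{construction}

The upper bound was proved for $r=a=2$ in~\cite{MT19}, for $r=2$ and all $a\geq 2$ in~\cite{DFT}, and in general in~\cite{FR}. The proof in~\cite{FR} is an induction on $r$ that starts from the result of~\cite{DFT}. It first restricts the multiplicities to $\{a-1,a,a+1\}$, using a second theorem from~\cite{DFT} and a cloning procedure. It then enlarges a complete multipartite configuration inside a neighbourhood through a long series of case analyses.

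More recently, Falgas-Ravry, Mond, Sarkar and Souza~\cite[Section~1.3]{FMSS} treated the variant of Construction~\ref{con} with multiplicity $a-d$ inside $V_0$. As part of a much broader study, they showed that it is asymptotically optimal for $s=(r-1)(d+1)+2$ and the corresponding $q$, provided $a>d^2+d$. For $d=1$ this recovers Theorem~\ref{thm:main} when $a\geq 3$.

\subsection{Proof ideas and organisation of the paper}
After taking logarithms, we must find a vertex whose edges have large total \emph{cost}. If there is none, averaging allows us to extend any small weighted set of vertices by a vertex that is cheaply joined to it. Repeating this greedily and applying Tur\'an's theorem, we find $2r-1$ vertices on which the edges of multiplicity $a+1$ form a Tur\'an graph. One more vertex turns two of its classes into a path on four vertices. The next vertex either violates the $(2r,q)$-condition or closes the path into a $5$-cycle, and in the latter case one further vertex violates the condition.

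Several ingredients come from earlier work. Unweighted averaging of the kind used in Lemma~\ref{lem:turan} appears in~\cite{FK} and~\cite[Theorem~6.1]{DFT}. Deleting vertices of low product-degree, and locating them by weighted averaging, is the strategy of~\cite{FR}. The passage through a path and a $5$-cycle is adapted from the last three lemmas of~\cite[Section~4]{FR}, where these graphs are attached to classes of size three. The simplification comes from attaching them to classes of size two, which the greedy argument supplies directly. The induction, its base case, the cloning and the search for classes of size three all become unnecessary, and the path and the cycle can be handled by a single argument.

In \textbf{Section~\ref{sec:prelim}} we introduce costs, check the lower bound and reduce the upper bound to a statement about one vertex. \textbf{Section~\ref{sec:avg}} contains the averaging lemma, and \textbf{Section~\ref{sec:proof}} completes the proof. \textbf{Section~\ref{sec:further}} records two questions.

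\subsection{Notation}
From now on $a$, $r$, $q$ and $x_\star$ are as in Theorem~\ref{thm:main}, and implicit constants depend only on $a$ and $r$. We call every pair of distinct vertices an \emph{edge}. If $g$ is a function on edges, then $g(X)$ is its sum over the edges inside a set $X$, and $g(v,X)$ is its sum over the edges from $v$ to $X\setminus\{v\}$. We write $P_4$ for the path on four vertices and $C_5$ for the cycle on five.

The only result we quote is Tur\'an's theorem~\cite{T}: among $K_{r+1}$-free graphs on $m$ vertices, the complete $r$-partite graph with classes as equal as possible is the unique one with the most edges. This graph has $r$ non-adjacent pairs when $m=2r$, and $r-1$ when $m=2r-1$.

\section{Preliminaries: deficiency and cost}\label{sec:prelim}
We need only consider multigraphs with $P(G)>0$, so all multiplicities are assumed positive. Put $b:=(a+1)/a$, and define the \emph{deficiency} and the \emph{cost} of an edge $e$ by
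\[f(e):=a+1-w(e),\qquad c(e):=\log_b\frac{a+1}{w(e)}.\]
Both may be negative. For a multigraph on $n$ vertices we have $P(G)=(a+1)^{\binom n2}b^{-c(V)}$. Since $q=(a+1)\binom{2r}{2}-r-1$, the multigraph is a $(2r,q)$-graph if and only if
\begin{equation}\label{eq:local}
f(X)\geq r+1\quad\text{for every set $X$ of $2r$ vertices.}
\end{equation}
Set
\[\lambda:=\log_b\frac{a+1}{a-1},\qquad \mu:=\frac{1}{r-1+1/\lambda}<1.\]
Then $x_\star=1/(1+(r-1)\lambda)$, so $\mu=\lambda x_\star=(1-x_\star)/(r-1)$. The value claimed in Theorem~\ref{thm:main} is thus $(a+1)b^{-\mu}$. To prove~\eqref{eq:precise}, and with it the theorem, we must show that \emph{the least possible value of $c(V)$ under~\eqref{eq:local} is $\mu\binom n2+O(n)$}.

The cost of an edge is an increasing convex function of its deficiency, and it takes the values $0,1,\lambda$ at $0,1,2$. Deficiencies are integers, so
\begin{equation}\label{eq:cost}
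c(e)\geq f(e)\ \text{ for every edge $e$},\qquad c(e)\geq\lambda\ \text{ whenever } f(e)\geq 2.
\end{equation}
Moreover $\lambda\leq 3$, because $(a+1)^2(a-1)\geq a^3$ for $a\geq 2$. Finally, in a $(2r,q)$-graph with at least $2r$ vertices all multiplicities lie between $1$ and $q$, so $|c(e)|\leq L:=\log_b q$ for every edge $e$.

\begin{proposition}\label{prop:lower}
Construction~\ref{con} satisfies~\eqref{eq:local}, and for suitable class sizes it has $c(V)=\mu\binom n2+O(n)$.
\end{proposition}
\begin{proof}
A $2r$-set with $k_i$ vertices in $V_i$ has deficiency
\[2\binom{k_0}{2}+\sum_{i=1}^{r-1}\binom{k_i}{2}\geq\sum_{i=0}^{r-1}(k_i-1)=r.\]
Equality would require $k_0=1$ and $k_i\leq 2$ for all $i\geq 1$, which allows only $2r-1$ vertices. This gives~\eqref{eq:local}. As $\mu/\lambda+(r-1)\mu=1$, we may take $|V_0|=\mu n/\lambda+O(1)$ and $|V_i|=\mu n+O(1)$ for $i\geq 1$. Then $c(v,V)=\mu n+O(1)$ for every vertex $v$.
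\end{proof}

The matching bound will follow from the next statement, in which $C:=(2r+1)(L+1)$.

\begin{proposition}\label{prop:vertex}
Every $(2r,q)$-graph on $n\geq 2r$ vertices with positive multiplicities has a vertex $v$ with $c(v,V)\geq\mu n-C$.
\end{proposition}

Indeed, deleting such vertices one at a time until $2r-1$ vertices remain gives
\begin{equation}\label{eq:delete}
c(V)\geq\sum_{m=2r}^{n}(\mu m-C)-L\binom{2r-1}{2}=\mu\binom n2-O(n).
\end{equation}

\section{Weighted averaging}\label{sec:avg}
In this section and the next, we suppose that $G=(V,w)$ is a counterexample to Proposition~\ref{prop:vertex}. So $G$ satisfies~\eqref{eq:local}, and $c(v,V)<\mu n-C$ for every $v\in V$.

\begin{lemma}\label{lem:avg}
Let $S\subseteq V$ with $1\leq|S|\leq 2r+1$. Give each $u\in S$ a weight $\alpha_u>0$, with total weight at most $r-1+1/\lambda$. Then some $v\in V\setminus S$ satisfies
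\[\sum_{u\in S}\alpha_u f(uv)\leq\sum_{u\in S}\alpha_u c(uv)<1.\]
\end{lemma}
\begin{proof}
For each $u\in S$ we have $c(u,V\setminus S)<\mu n-C+L|S|\leq\mu(n-|S|)$. The total weight is at most $1/\mu$, so
\[\sum_{v\in V\setminus S}\ \sum_{u\in S}\alpha_u c(uv)<n-|S|=|V\setminus S|.\]
Hence $V\setminus S$ is non-empty and one of the inner sums is less than $1$. The other inequality follows from~\eqref{eq:cost}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Call an edge of $G$ \emph{heavy} if its deficiency is $0$ and \emph{plain} if its deficiency is $1$. Let $H$ be the graph of heavy edges.

\begin{lemma}\label{lem:turan}
The following hold.
\begin{enumerate}[(i)]
\item No edge has negative deficiency.
\item $H$ is $K_{r+1}$-free.
\item There are disjoint sets $\{x\},U_1,\dots,U_{r-1}$ such that each $U_i$ is a plain edge and all edges between different sets are heavy.
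\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be a set of $k$ vertices, where $1\leq k\leq 2r-1$, and let $j:=\lceil k/(r-1)\rceil$. Lemma~\ref{lem:avg} with all weights equal to $1/j$ gives $v\notin S$ with $f(v,S)\leq j-1$. So we can add a vertex to $S$ while raising $f(S)$ by at most
\[0\ \text{ if } 1\leq k\leq r-1,\qquad 1\ \text{ if } r\leq k\leq 2r-2,\qquad 2\ \text{ if } k=2r-1.\]
In this way an edge of negative deficiency would grow into a $2r$-set of deficiency at most $-1+(r-1)+2=r$. Likewise, a $K_{r+1}$ in $H$ would grow into a $2r$-set of deficiency at most $(r-2)+2=r$. Both contradict~\eqref{eq:local}, which proves (i) and (ii).

A single vertex grows into a $(2r-1)$-set $X$ with $f(X)\leq r-1$. By (i), at most $r-1$ edges inside $X$ are not heavy. By (ii) and Tur\'an's theorem, $H[X]$ is complete $r$-partite, with one class of size one and $r-1$ classes of size two. Since $f(X)\leq r-1$, each class of size two is a plain edge.
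\end{proof}

\begin{lemma}\label{lem:path}
After renumbering the $U_i$, there is a $4$-set $Q$ disjoint from $B:=U_1\cup\dots\cup U_{r-2}$ such that $H[Q]$ is a $P_4$, the other edges inside $Q$ are plain, and all edges from $Q$ to $B$ are heavy.
\end{lemma}
\begin{proof}
Let $U:=U_1\cup\dots\cup U_{r-1}$. Apply Lemma~\ref{lem:avg} with weight $1/\lambda$ on $x$ and weight $1/2$ on each vertex of $U$. This gives $v\notin U\cup\{x\}$ with
\[\frac{c(vx)}{\lambda}+\frac{c(v,U)}{2}<1.\]
Both terms are non-negative by Lemma~\ref{lem:turan}(i), so~\eqref{eq:cost} gives $f(vx)\leq 1$ and $f(v,U)\leq 1$. On the other hand, \eqref{eq:local} applied to $U\cup\{x,v\}$ gives $f(vx)+f(v,U)\geq 2$. Thus $vx$ is plain, one edge $vy$ with $y\in U$ is plain, and all other edges from $v$ to $U$ are heavy. Renumber so that $U_{r-1}=\{y,z\}$. Then $Q:=\{x,y,z,v\}$ is as required, with heavy path $yxzv$.
\end{proof}

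Fix the set $B$, which is empty if $r=2$. Call $Q\subseteq V\setminus B$ \emph{good} if every edge inside $Q$ is heavy or plain and every edge from $Q$ to $B$ is heavy.

\begin{proof}[Proof of Proposition~\ref{prop:vertex}]
Choose a good set $Q$ for which $H[Q]$ is a $C_5$, if there is one. Otherwise use Lemma~\ref{lem:path} to choose a good set $Q$ for which $H[Q]$ is a $P_4$. Let $m:=|Q|\in\{4,5\}$. Put weight $1/2$ on each vertex of $B$ and weight $1/(m-1)$ on each vertex of $Q$. The total weight is at most $r-2+4/3$, which is at most $r-1+1/\lambda$ because $\lambda\leq 3$. So Lemma~\ref{lem:avg} gives $v\notin B\cup Q$ with
\begin{equation}\label{eq:last}
\frac{f(v,B)}{2}+\frac{f(v,Q)}{m-1}<1.
\end{equation}
In particular $f(v,B)\leq 1$ and $f(v,Q)\leq m-2$.

The first bound shows that $v$ has an $H$-neighbour in each of $U_1,\dots,U_{r-2}$. As $H$ is $K_{r+1}$-free, the $H$-neighbours of $v$ in $Q$ must then be independent in $H[Q]$, so there are at most two of them. By the second bound there are exactly two, say $y_1$ and $y_2$, and the other $m-2$ edges from $v$ to $Q$ are plain. Now $f(v,Q)=m-2$, so~\eqref{eq:last} gives $f(v,B)<2/(m-1)<1$. Hence $f(v,B)=0$, and $Q\cup\{v\}$ is good.

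Suppose that $y_1$ and $y_2$ have a common $H$-neighbour $u\in Q$. In the $2r$-set $B\cup\{y_1,y_2,u,v\}$, the $r$ edges $U_1,\dots,U_{r-2}$, $y_1y_2$ and $uv$ are plain and all other edges are heavy. This contradicts~\eqref{eq:local}.

So $y_1$ and $y_2$ are non-adjacent in $H[Q]$ and have no common neighbour there. This is possible only if $H[Q]$ is a $P_4$ with ends $y_1$ and $y_2$. But then $H[Q\cup\{v\}]$ is a $C_5$, contrary to the choice of $Q$. Therefore no counterexample $G$ exists.
\end{proof}

Proposition~\ref{prop:lower} and~\eqref{eq:delete} now show that the least cost of a $(2r,q)$-graph on $n$ vertices is $\mu\binom n2+O(n)$. This proves~\eqref{eq:precise} and Theorem~\ref{thm:main}.\qed

\section{Further questions}\label{sec:further}
\textbf{Exact values.} It is conjectured in~\cite{DFT}, and proved there for $r=2$, that Construction~\ref{con} attains $\mathrm{ex}_\Pi(n,2r,q)$ exactly when $n$ is large. The estimate~\eqref{eq:precise} confirms this only up to a factor $e^{O(n)}$. Lemma~\ref{lem:path} is the one step that needs the full total weight $r-1+1/\lambda$, so it is the natural place to begin an exact analysis.

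\textbf{A wider range of multiplicities.} Suppose that the multiplicity inside $V_0$ is $a-d$ with $d\geq 2$. Lemma~\ref{lem:avg} carries over with $\lambda=\log_b\frac{a+1}{a-d}$. Is there an equally short sequence of configurations in this case, and does it reach values of $a$ below the threshold $a>d^2+d$ of~\cite{FMSS}?

\end{document}
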